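\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\scprd}[1]{\left\langle #1 \right\rangle}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cond}[thm]{Condition}

\title{A direct proof of the asymptotic gain property for attractors of semilinear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
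\small \noindent
We give a short proof of the theorem of Schmid, Kapustyan and Dashkovskiy on the asymptotic gain of a disturbed system w.r.t.~the global attractor of the undisturbed system. It uses neither attractors of disturbed systems nor weak topologies on the inputs, and it needs fewer assumptions. We also recover the applications to semilinear and reaction-diffusion equations, for which we even obtain global input-to-state stability.
\end{abstract}

\section{Introduction}

This paper deals with the long-time behavior of disturbed systems such as the semilinear evolution equation
\begin{align} \label{eq:semilin}
\dot{x}(t) = Ax(t) + g(x(t)) + h u(t).
\end{align}
Here $A$ generates a linear semigroup on a Banach space $X$, $g$ is a nonlinearity, the disturbance $u$ takes values in a Banach space $U$, and $h \in L(U,X)$. The guiding example is the reaction-diffusion equation
\begin{align} \label{eq:rd}
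\partial_t y = \Delta y + g(y) + h u(t) \quad \text{in } \Omega, \qquad y = 0 \quad \text{on } \partial\Omega
\end{align}
on a bounded domain $\Omega \subset \R^d$. Let $\phi(t,x,u)$ be the state at time $t$ for the initial state $x$, let $\Theta$ be the global attractor for $u=0$, and let $\norm{\cdot}_\Theta$ be the distance to $\Theta$. The system is of \emph{asymptotic gain} w.r.t.~$\Theta$ if some $\gamma \in \mathcal{K}$ satisfies
\begin{align} \label{eq:AG}
\limsup_{t\to\infty} \norm{\phi(t,x,u)}_\Theta \le \gamma(\norm{u}_\infty)
\end{align}
for all $x$ and $u$. It is \emph{input-to-state practically stable} w.r.t.~$\Theta$ if some $\beta \in \mathcal{KL}$, $\gamma \in \mathcal{K}$ and $c \ge 0$ satisfy
\begin{align} \label{eq:ISpS}
\norm{\phi(t,x,u)}_\Theta \le \beta(\norm{x}_\Theta,t) + \gamma(\norm{u}_\infty) + c
\end{align}
for all $t$, $x$ and $u$, and \emph{input-to-state stable} if this is possible with $c=0$. The main theorem of Schmid, Kapustyan and Dashkovskiy (Theorem~3.3 of~\cite{SKD}) derives~\eqref{eq:AG} from dissipativity, compactness and continuity assumptions. Our aim is to prove it in a simpler way.
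\smallskip

The proof in~\cite{SKD} replaces each input $u$ by its hull $\V(u)$, the weak closure of its translates in $L^2_{\mathrm{loc}}$, which is compact and metrizable by results from~\cite{ChVi}. It then constructs an attractor for the set-valued semiprocess driven by $\V(u)$, shows that this attractor is upper semicontinuous at $u=0$, and finally passes from attractors back to trajectories. We need none of these steps. Instead, we look only at the last $\tau$ time units of a trajectory. If $t$ is large, the state at time $t-\tau$ lies in an absorbing set $B_0$. Writing $S$ for the undisturbed semigroup and $v := u(\cdot+t-\tau)$, we thus have
\begin{align} \label{eq:idea}
\norm{\phi(t,x,u)}_\Theta \le \dist\big(\phi(\tau,B_0,v),S(\tau)B_0\big) + \dist\big(S(\tau)B_0,\Theta\big).
\end{align}
The second term is small for large $\tau$ and, once $\tau$ is fixed, the first term is small for small $\norm{u}_\infty$. Apart from the classical construction of $\Theta$ and the smoothing of a monotone function, both of which we include, this is the entire proof. It consists of Lemmas~\ref{lm:attractor} and~\ref{lm:majorant} and Theorem~\ref{thm:AG}, and the original statement is the special case recorded in Corollary~\ref{cor:SKD}. The rest of the paper shows that the applications become simpler as well, because compactness has to be checked only for $u=0$.
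\smallskip

The splitting in~\eqref{eq:idea} is not new. Applied to the points of a perturbed attractor, it is the usual proof of upper semicontinuity, see Hale, Lin and Raugel~\cite{HLR} and also Lemma~3.2 of~\cite{SKD}. Related arguments are familiar from numerical dynamics~\cite{StHu}, and attracting sets of perturbed finite-dimensional systems were studied from a control point of view by Gr\"une~\cite{Gr}. What we contribute is the observation that the splitting, applied to the trajectory itself, makes the non-autonomous attractor theory of~\cite{SKD} unnecessary. The asymptotic gain property has since been established for other equations, for instance in~\cite{DK} and~\cite{KKSK}; in the latter paper it is again deduced from the existence of attractors of the disturbed system. Local input-to-state stability of~\eqref{eq:rd} was proved in~\cite{DKS} by means of a Lyapunov function, and the preprint version of that paper asks whether a semi-global result holds. As a by-product, Corollary~\ref{cor:weak} gives a global one.
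\smallskip

We use the following notation. $X$ and $U$ are real Banach spaces and $\R^+_0 := [0,\infty)$. For $x \in X$ and $M, N \subset X$ we put $\norm{x}_N := \inf_{y \in N}\norm{x-y}$ and $\dist(M,N) := \sup_{x\in M}\norm{x}_N$, and we recall that $\dist$ obeys the triangle inequality. The class $\mathcal{K}$ consists of the continuous strictly increasing functions $\R^+_0 \to \R^+_0$ that vanish at $0$. A continuous function $\beta: \R^+_0 \times \R^+_0 \to \R^+_0$ belongs to $\mathcal{KL}$ if $\beta(\cdot,t) \in \mathcal{K}$ for $t \ge 0$ and $\beta(s,\cdot)$ decreases strictly to $0$ for $s>0$. For inputs, $u \to 0$ means $\norm{u}_\infty \to 0$.

\section{Some preliminaries}

\subsection{Semiprocesses}

Let $\V \subset L^2_{\mathrm{loc}}(\R^+_0,U)$ be invariant under the translations $v \mapsto v(\cdot+\tau)$, $\tau \ge 0$. A \emph{semiprocess family} $(S_v)_{v \in \V}$ consists of maps $S_v(t,s,\cdot): X \to X$ such that $S_v(s,s,x)=x$ and
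\begin{align*}
S_v\big(t,s,S_v(s,r,x)\big) = S_v(t,r,x), \qquad S_v(t+\tau,s+\tau,x) = S_{v(\cdot+\tau)}(t,s,x)
\end{align*}
whenever $t \ge s \ge r \ge 0$ and $\tau \ge 0$.

From now on, $\U$ is any translation-invariant subset of $L^\infty(\R^+_0,U)$ containing $0$. This covers the input spaces of~\cite{SKD}, namely the closed balls around $0$ of radius $r_0 \le \infty$ in $L^\infty(\R^+_0,U)$ or in its subspace of $L^\infty_{\mathrm{loc}}$-limits of step functions. Given a semiprocess family $(S_u)_{u\in\U}$, we abbreviate
\begin{align*}
\phi(t,x,u) := S_u(t,0,x) \qquad \text{and} \qquad S(t)x := \phi(t,x,0).
\end{align*}
The axioms yield the cocycle identity
\begin{align} \label{eq:cocycle}
\phi(t,x,u) = \phi\big(\tau,\phi(t-\tau,x,u),u(\cdot+t-\tau)\big) \qquad (t \ge \tau \ge 0).
\end{align}
In particular, $S$ is a nonlinear semigroup.

\subsection{Attractors}

A \emph{global attractor} of $S$ is a compact set $\Theta \subset X$ such that $\Theta \subset S(t)\Theta$ for all $t \ge 0$ and $\dist(S(t)B,\Theta) \to 0$ as $t \to \infty$ for all bounded $B \subset X$. This is exactly what~\cite{SKD} calls a global attractor of $S_{\{0\}}$. A set $B_0$ is \emph{absorbing} for $S$ if every bounded $B$ satisfies $S(t)B \subset B_0$ for all large $t$. We call $S$ \emph{asymptotically compact} if $(S(t_n)x_n)$ has a convergent subsequence whenever $(x_n)$ is bounded and $t_n \to \infty$. The next lemma and its proof are classical~\cite{Temam}.

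\begin{lm} \label{lm:attractor}
Suppose that $S$ is asymptotically compact and has a bounded absorbing set $B_0$, and that every map $S(t)$ is continuous. Then $S$ has a unique global attractor $\Theta$, and $S(t)\Theta = \Theta$ for all $t \ge 0$.
\end{lm}

\begin{proof}
Call $(S(t_n)x_n)$ a tail sequence if $x_n \in B_0$ and $t_n \to \infty$, and let $\Theta$ be the set of limits of convergent tail sequences. Every tail sequence then has a subsequence converging to a point of $\Theta$.

Any sequence $(\theta_n)$ in $\Theta$ is within $1/n$ of a tail sequence, so $\Theta$ is compact. No tail sequence keeps a positive distance from $\Theta$, so $\dist(S(t)B_0,\Theta) \to 0$. The same follows for any bounded $B$, because $S(t+s)B \subset S(t)B_0$ for a fixed large $s$. Next, let $\theta$ be the limit of a tail sequence $(S(t_n)x_n)$. Then $S(t)\theta = \lim S(t_n+t)x_n \in \Theta$. Moreover, a subsequence of $(S(t_n-t)x_n)$ converges to some $\eta \in \Theta$, and $S(t)\eta = \theta$. Hence $S(t)\Theta=\Theta$. Finally, any two global attractors satisfy $\dist(\Theta',\Theta) \le \dist(S(t)\Theta',\Theta) \to 0$, so that $\Theta' \subset \Theta$ and, by symmetry, $\Theta'=\Theta$.
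\end{proof}

\subsection{Asymptotic gains}

If $S$ has a global attractor $\Theta$, we define the nondecreasing function
\begin{align*}
\gamma_0(r) := \sup\Big\{ \limsup_{t\to\infty}\norm{\phi(t,x,u)}_\Theta : x \in X,\ u \in \U,\ \norm{u}_\infty \le r \Big\} \in [0,\infty].
\end{align*}
Every $\gamma \in \mathcal{K}$ with $\gamma \ge \gamma_0$ satisfies~\eqref{eq:AG}. By the following standard fact, such a $\gamma$ exists as soon as $\gamma_0$ is finite and tends to $0$ at $0$.

\begin{lm} \label{lm:majorant}
If $f: \R^+_0 \to \R^+_0$ is nondecreasing and $f(r) \to 0$ as $r \searrow 0$, then $f \le \gamma$ for some $\gamma \in \mathcal{K}$.
\end{lm}

\begin{proof}
Put $\gamma(0) := 0$ and $\gamma(r) := r + \frac1r\int_r^{2r} f(s) \d s = r + \int_1^2 f(rs) \d s$ for $r>0$. This function is continuous on $(0,\infty)$ and strictly increasing. It satisfies $f(r) \le \gamma(r) \le r + f(2r)$, which also gives continuity at $0$.
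\end{proof}

\section{Abstract asymptotic gain and input-to-state stability results}

We now come to the main theorem. Its compactness and continuity assumptions~(ii) and~(iii) concern the undisturbed system only.

\begin{thm} \label{thm:AG}
Let $(S_u)_{u\in\U}$ be a semiprocess family on $X$ and let $B_0 \subset X$ be bounded. Suppose that
\begin{itemize}
\item[(i)] $B_0$ is absorbing for $S$, and for each $(x,u) \in X\times\U$ one has $\phi(t,x,u) \in B_0$ for all large $t$,
\item[(ii)] $S$ is asymptotically compact,
\item[(iii)] $S(\tau)$ is continuous for every $\tau>0$,
\item[(iv)] $\dist(\phi(\tau,B_0,u),S(\tau)B_0) \to 0$ as $u \to 0$ for every $\tau>0$.
\end{itemize}
Then $S$ has a unique global attractor $\Theta$, and \eqref{eq:AG} holds on $X \times \U$ for some $\gamma \in \mathcal{K}$.
\end{thm}

\begin{proof}
Lemma~\ref{lm:attractor} provides $\Theta$, and (i) shows that $\gamma_0 \le \dist(B_0,\Theta) < \infty$. For $\tau>0$ put
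\begin{align*}
\delta_\tau(r) := \sup\big\{ \dist(\phi(\tau,B_0,v),S(\tau)B_0) : v \in \U,\ \norm{v}_\infty \le r \big\}.
\end{align*}
Suppose that $\norm{u}_\infty \le r$ and $\phi(t-\tau,x,u) \in B_0$. By~\eqref{eq:cocycle}, the point $\phi(t,x,u)$ then lies in $\phi(\tau,B_0,v)$ for a translate $v \in \U$ of $u$, and $\norm{v}_\infty \le r$. Therefore
\begin{align} \label{eq:key}
\norm{\phi(t,x,u)}_\Theta \le \delta_\tau(r) + \dist(S(\tau)B_0,\Theta).
\end{align}
By~(i), this applies to all large $t$, so the right-hand side is an upper bound for $\gamma_0(r)$. With~(iv) we get
\begin{align*}
\limsup_{r \searrow 0}\gamma_0(r) \le \dist(S(\tau)B_0,\Theta) \longrightarrow 0 \qquad (\tau \to \infty),
\end{align*}
and Lemma~\ref{lm:majorant} finishes the proof.
\end{proof}

For comparison, we spell out Theorem~3.3 of~\cite{SKD}. Let $\V(u)$ be the closure of $\{u(\cdot+s): s \ge 0\}$ in the weak topology of $L^2_{\mathrm{loc}}(\R^+_0,U)$, and let $S_{\V(u)}(t,0,B) := \bigcup_{v\in\V(u)} S_v(t,0,B)$.

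\begin{cor} \label{cor:SKD}
Let $(S_v)_{v\in\V(u)}$ be a semiprocess family on $X$ for each $u \in \U$, and let $B_0 \subset X$ be bounded. Suppose that
\begin{itemize}
\item[(i$'$)] for each $u \in \U$ and each bounded $B$, one has $S_{\V(u)}(t,0,B) \subset B_0$ for all large $t$,
\item[(ii$'$)] for each $u \in \U$, the sequence $(S_{v_n}(t_n,0,x_n))$ has a convergent subsequence whenever $v_n \in \V(u)$, $t_n \to \infty$ and $(x_n)$ is bounded,
\item[(iii$'$)] $(x,v) \mapsto S_v(\tau,0,x)$ is continuous on $X \times \V(u)$ for each $u \in \U$ and $\tau>0$,
\item[(iv$'$)] $\dist(S_{\V(u)}(\tau,0,B_0),S_{\V(0)}(\tau,0,B_0)) \to 0$ as $u \to 0$ for each $\tau>0$.
\end{itemize}
Then the conclusion of Theorem~\ref{thm:AG} holds.
\end{cor}

\begin{proof}
We have $u \in \V(u)$ and $\V(0)=\{0\}$. So $(S_u)_{u\in\U}$ is a semiprocess family, and each primed assumption implies the unprimed one.
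\end{proof}

The assumptions of Theorem~\ref{thm:AG} are strictly weaker, and under them the disturbed attractors used in~\cite{SKD} need not exist. To see this, consider $\dot{x}=-x+u$ in $X=U=\ell^2$ with $\norm{u}_\infty \le 1$. Since $\norm{\phi(t,x,u)-\e^{-t}x} \le \norm{u}_\infty$, the theorem applies with $B_0 = \{x: \norm{x} \le 2\}$. Now let $0<r\le1$ and $u := re_n$ on $[n-1,n)$, where $e_n$ is the $n$th unit vector. The points $\phi(n,0,u)$ have mutual distances at least $r(1-\e^{-1})$, so no compact set attracts them.
\smallskip

The next criterion is adapted to differential equations. The set $\U$ may be unbounded in it.

\begin{cor} \label{cor:criterion}
Let $(S_u)_{u\in\U}$ be a semiprocess family on $X$. Suppose that
\begin{itemize}
\item[(a)] there are $\omega_0>0$ and continuous nondecreasing $\sigma,\rho: \R^+_0 \to \R^+_0$ with
\begin{align*}
\norm{\phi(t,x,u)} \le \e^{-\omega_0t}\sigma(\norm{x}) + \rho(\norm{u}_\infty) \qquad (t \ge 0,\ x \in X,\ u \in \U),
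\end{align*}
\item[(b)] $S(1)$ maps bounded sets to relatively compact sets,
\item[(c)] for every $\tau>0$, the map $S(\tau)$ is continuous, and $\phi(\tau,\cdot,u) \to S(\tau)$ uniformly on bounded sets as $u \to 0$.
\end{itemize}
Then $S$ has a unique global attractor $\Theta$, w.r.t.~which the family is of asymptotic gain and input-to-state practically stable.
\end{cor}

\begin{proof}
Let $B_0 := \{x: \norm{x} \le \rho(1)+1\}$ and consider first the inputs with $\norm{u}_\infty \le 1$. For these, (a) gives assumption~(i) of Theorem~\ref{thm:AG}, and (c) gives (iii) and~(iv). Assumption~(ii) follows from~(b), because $S(t_n)x_n \in S(1)B_0$ for large $n$ if $(x_n)$ is bounded and $t_n \to \infty$. Hence $\Theta$ exists and $\gamma_0(r) \to 0$ as $r \searrow 0$.

With $m := \max_{\theta\in\Theta}\norm{\theta}$ we have $|\norm{x}-\norm{x}_\Theta| \le m$. So, for all inputs, (a) gives
\begin{align} \label{eq:rough}
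\norm{\phi(t,x,u)}_\Theta \le \e^{-\omega_0t}\sigma(\norm{x}_\Theta+m) + \rho(\norm{u}_\infty) + m.
\end{align}
Thus $\gamma_0(r) \le \rho(r)+m$ for all $r$, and Lemma~\ref{lm:majorant} yields~\eqref{eq:AG}. As in Proposition~3.5 of~\cite{SKD}, the estimate~\eqref{eq:rough} alone implies~\eqref{eq:ISpS}: take $\beta(s,t) := \e^{-\omega_0t}(\sigma(s+m)-\sigma(m)+s)$, $\gamma(r) := \rho(r)-\rho(0)+r$ and $c := \sigma(m)+\rho(0)+m$.
\end{proof}

This contains Corollary~3.4 of~\cite{SKD}. The assumptions made there include~(a), the reflexivity of $X$, and a weak-to-strong continuity property, a special case of which reads
\begin{align*}
x_n \rightharpoonup x, \quad u_n \to 0 \qquad \Longrightarrow \qquad \phi(\tau,x_n,u_n) \to S(\tau)x \quad (\tau>0).
\end{align*}
Bounded sequences in $X$ then have weakly convergent subsequences. So the choice $u_n=0$ gives~(b) and the continuity of $S(\tau)$. If the uniform convergence in~(c) failed, there would be $x_n \rightharpoonup x$ and $u_n \to 0$ with $\inf_n \norm{\phi(\tau,x_n,u_n)-S(\tau)x_n} > 0$. This is impossible, since both terms tend to $S(\tau)x$.
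\smallskip

We close the section with a supplement that is not needed to recover the results of~\cite{SKD}. In the applications, we will verify~(c) in the following stronger form:
\begin{itemize}
\item[(c$'$)] for every $R>0$ there is an $M_R$ such that
\begin{align*}
\norm{\phi(t,x,u)-S(t)y} \le M_R\big(\norm{x-y}+\norm{u}_\infty\big) \qquad (t, \norm{x}, \norm{y}, \norm{u}_\infty \le R).
\end{align*}
\end{itemize}
In this situation, \eqref{eq:key} also removes the constant $c$ from~\eqref{eq:ISpS}. The second step below is a version of the known argument that uniform asymptotic gain and stability together give input-to-state stability~\cite{SoWa}, \cite{MiWi}.

\begin{prop} \label{prop:ISS}
If \textup{(a)}, \textup{(b)} and \textup{(c$'$)} hold, then $(S_u)_{u\in\U}$ is input-to-state stable w.r.t.~$\Theta$.
\end{prop}

\begin{proof}
Keep $B_0$ and $m$ from the previous proof and put
\begin{gather*}
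F(s,r,t) := \sup\big\{ \norm{\phi(t',x,u)}_\Theta : \norm{x}_\Theta \le s,\ u \in \U,\ \norm{u}_\infty \le r,\ t' \ge t \big\}, \\
\gamma_1(r) := \sup_{s \ge 0}\lim_{t\to\infty}F(s,r,t), \qquad \gamma_2(r) := F(r,r,0).
\end{gather*}
These functions are finite by~\eqref{eq:rough}, and $F$ is nondecreasing in $s$ and $r$ and nonincreasing in $t$.

In the first step, we check that $\gamma_1(r)$ and $\gamma_2(r)$ tend to $0$ as $r \searrow 0$. Choose $t_s \ge 0$ with $\e^{-\omega_0t_s}\sigma(s+m) \le 1$. By~(a), all trajectories with $\norm{x}_\Theta \le s$ and $\norm{u}_\infty \le 1$ lie in $B_0$ from time $t_s$ on. So~\eqref{eq:key} gives
\begin{align*}
F(s,r,t_s+\tau) \le \delta_\tau(r) + \dist(S(\tau)B_0,\Theta) \qquad (r \le 1).
\end{align*}
For $t \le t_1+\tau$ and $\norm{x}_\Theta, \norm{u}_\infty \le r \le 1$, we use (c$'$) with $R := t_1+\tau+m+1$ and a point $y \in \Theta$ nearest to $x$. Since $S(t)y \in \Theta$, we get $\norm{\phi(t,x,u)}_\Theta \le 2M_Rr$. Altogether,
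\begin{align*}
\max\{\gamma_1(r),\gamma_2(r)\} \le 2M_Rr + \delta_\tau(r) + \dist(S(\tau)B_0,\Theta) \qquad (r \le 1).
\end{align*}
Now let $r \searrow 0$ and then $\tau \to \infty$.

In the second step, we construct the comparison functions. By Lemma~\ref{lm:majorant}, there is a $\gamma \in \mathcal{K}$ with $\gamma \ge \gamma_1+\gamma_2$. Put
\begin{align*}
b(s,t) := \sup_{r \ge 0}\,\max\{F(s,r,t)-\gamma(r),0\},
\end{align*}
so that $\norm{\phi(t,x,u)}_\Theta \le b(\norm{x}_\Theta,t)+\gamma(\norm{u}_\infty)$. For $r \ge s$ we have $F(s,r,t) \le \gamma_2(r) \le \gamma(r)$. Hence only $r \in [0,s]$ contribute, and $b(s,t) \le \gamma_2(s)$. If $t_n \to \infty$ and $r_n \to r$, then
\begin{align*}
\limsup_{n\to\infty}\big(F(s,r_n,t_n)-\gamma(r_n)\big) \le \inf_{r'>r}\gamma_1(r')-\gamma(r) \le 0.
\end{align*}
As $[0,s]$ is compact, it follows that $b(s,t) \to 0$ as $t \to \infty$. Finally, set $b(s,t) := b(s,0)$ for $t<0$, $\beta(0,t) := 0$, and
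\begin{align*}
\beta(s,t) := s\e^{-t} + \frac1s\int_s^{2s}\int_{t-1}^t b(s',t') \d t' \d s' \qquad (s>0).
\end{align*}
Since $b$ is locally bounded and monotone in each variable, $\beta$ is continuous and strictly monotone in each variable for $s>0$, and $b(s,t) \le \beta(s,t) \le s\e^{-t}+b(2s,t-1)$. Thus $\beta \in \mathcal{KL}$, and~\eqref{eq:ISpS} holds with $c=0$.
\end{proof}

\section{Applications to semilinear systems}

We now verify (a), (b) and (c$'$) for the equations treated in~\cite{SKD}. Throughout, $\U := L^\infty(\R^+_0,U)$, and the conclusions pass to the smaller input spaces of~\cite{SKD} by restriction. Unique global solutions $\phi(\cdot,x,u)$ always generate a semiprocess family via $S_u(t,s,x) := \phi(t-s,x,u(\cdot+s))$. The estimates below are standard, and none of them involves weak limits of inputs.

\subsection{The case of mild solutions}

We quote two facts from~\cite{Pazy} about the generator $A$ of a strongly continuous linear semigroup. First, let $G: \R^+_0 \times X \to X$ be continuous, and Lipschitz in the second variable on bounded sets, uniformly for bounded times. Then $\dot{z} = Az+G(t,z)$, $z(0)=x_0$ has a unique maximal mild solution, which is unbounded if its existence time is finite (Theorem~6.1.4). Second, the mild solution of $\dot{x}=Ax+f$, $x(0)=x_0$ is classical if $x_0 \in D(A)$ and $f$ is continuously differentiable (Corollary~4.2.5).

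The following result contains Proposition~4.2 and Theorem~4.3 of~\cite{SKD}.

\begin{thm} \label{thm:mild}
Let $X$ be a Hilbert space and let $A$ generate a strongly continuous semigroup on $X$ with $\e^{At}$ compact for $t>0$. Let $h \in L(U,X)$ and let $g: X \to X$ be Lipschitz on bounded sets. Suppose that
\begin{align*}
\norm{\e^{At}} \le \e^{-\omega t} \quad (t \ge 0) \qquad \text{and} \qquad \scprd{x,g(x)} \le C+\omega'\norm{x}^2 \quad (x \in X)
\end{align*}
with $\omega>0$, $\omega'<\omega$ and $C \in \R$. Then the mild solutions of~\eqref{eq:semilin} are unique and global, and they satisfy \textup{(a)}, \textup{(b)} and \textup{(c$'$)}. Consequently, $S$ has a unique global attractor, w.r.t.~which~\eqref{eq:semilin} is of asymptotic gain and input-to-state stable.
\end{thm}

\begin{proof}
In the first step, we prove global existence and~(a). The function $w(t) := \int_0^t\e^{A(t-s)}hu(s) \d s$ is continuous, and the substitution $x=z+w$ turns~\eqref{eq:semilin} into $\dot{z}=Az+g(z+w(t))$. This gives unique maximal mild solutions. Put $a := \omega-\omega'$. Every mild solution of $\dot{x}=Ax+f$, $x(0)=x_0$ with $f \in L^1([0,t],X)$ satisfies
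\begin{align*}
\e^{at}\norm{x(t)}^2 \le \norm{x_0}^2 + \int_0^t\e^{as}\Big[(a-2\omega)\norm{x(s)}^2+2\scprd{x(s),f(s)}\Big] \d s.
\end{align*}
For $x_0 \in D(A)$ and $f \in C^1$ this follows by differentiation, because the bound on $\e^{At}$ implies $\scprd{A\xi,\xi} \le -\omega\norm{\xi}^2$ on $D(A)$. The general case follows by density, as $(x_0,f) \mapsto x$ is continuous from $X \times L^1([0,t],X)$ to $C([0,t],X)$. For $f=g(x)+hu$, the square bracket is at most
\begin{align*}
-a\norm{x(s)}^2+2C+2\norm{h}\norm{u}_\infty\norm{x(s)} \le 2C+\norm{h}^2\norm{u}_\infty^2/a.
\end{align*}
Here $C \ge 0$, by the assumption on $g$ at $x=0$. We conclude that
\begin{align} \label{eq:dissip}
\norm{\phi(t,x_0,u)} \le \e^{-at/2}\norm{x_0}+\sqrt{2C/a}+\norm{h}\norm{u}_\infty/a
\end{align}
as long as the solution exists. So it is global, and (a) holds.

In the second step, we prove~(c$'$). By~\eqref{eq:dissip}, all trajectories whose initial state and input have norm at most $R$ remain in one ball. On this ball, $g$ has a Lipschitz constant $L$ and is bounded by some $N$. For $\norm{x},\norm{y},\norm{u}_\infty \le R$, the function $\psi(t) := \norm{\phi(t,x,u)-S(t)y}$ therefore satisfies
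\begin{align*}
\psi(t) \le \norm{x-y}+t\norm{h}\norm{u}_\infty+L\int_0^t\psi(s) \d s.
\end{align*}
Gr\"onwall's lemma gives (c$'$) with $M_R := (1+R\norm{h})\e^{LR}$.

In the third step, we prove~(b). For $\norm{x} \le R$ and $0<\eps<1$,
\begin{align*}
S(1)x = \e^{A\eps}S(1-\eps)x+\int_{1-\eps}^1\e^{A(1-s)}g(S(s)x) \d s.
\end{align*}
The first term ranges over a relatively compact set, and the second has norm at most $N\eps$. As $\eps$ is arbitrary, $\{S(1)x: \norm{x} \le R\}$ is totally bounded. Corollary~\ref{cor:criterion} and Proposition~\ref{prop:ISS} now apply.
\end{proof}

In particular, we recover Corollary~4.5 of~\cite{SKD}. From here on, $X := L^2(\Omega,\R)$, $U := \R$, $h \in X$, and $\lambda_1>0$ is the first eigenvalue of the negative Dirichlet Laplacian on the bounded domain $\Omega$.

\begin{cor}
Let $g(y) = \alpha(\norm{y})y$, where $\alpha: \R^+_0 \to \R$ is locally Lipschitz and $\omega' := \sup_{r \ge r_1}\alpha(r)<\lambda_1$ for some $r_1>0$. Then the conclusions of Theorem~\ref{thm:mild} hold for the mild solutions of~\eqref{eq:rd}.
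\end{cor}

\begin{proof}
The Dirichlet Laplacian $A$ has an orthonormal basis of eigenfunctions with eigenvalues $-\lambda_1 \ge -\lambda_2 \ge \dotsb \to -\infty$. So $\e^{At}$ is compact for $t>0$ and has norm $\e^{-\lambda_1t}$. On bounded sets, $g$ is a product of bounded Lipschitz maps and hence Lipschitz. The estimate for $\scprd{y,g(y)}$ holds with $C := \max_{0 \le r \le r_1}(\alpha(r)-\omega')r^2$.
\end{proof}

\subsection{The case of weak solutions}

We finally turn to pointwise nonlinearities, such as the Chafee--Infante nonlinearity $g(r) = \lambda(r-r^3)$.

\begin{cond} \label{cond:weak}
The boundary of $\Omega$ is smooth, $g \in C^1(\R,\R)$, and for some $p \in [2,\infty)$ and $\alpha_1,\alpha_2,\kappa,\lambda>0$ one has
\begin{align*}
-\kappa-\alpha_1|r|^p \le g(r)r \le \kappa-\alpha_2|r|^p \qquad \text{and} \qquad g'(r) \le \lambda \qquad (r \in \R).
\end{align*}
\end{cond}

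Let $q := p/(p-1)$, and let $W$ be the vector space of all $y \in C(\R^+_0,X)$ such that, for every $T>0$,
\begin{align*}
y &\in L^2([0,T],H^1_0(\Omega)) \cap L^p([0,T],L^p(\Omega)), \\
\partial_ty &\in L^2([0,T],H^{-1}(\Omega))+L^q([0,T],L^q(\Omega)).
\end{align*}
We rely on the same well-posedness theory as~\cite{SKD}, see~\cite{ChVi} and Section~2 of~\cite{VaKa}. Under Condition~\ref{cond:weak}, for each $(y_0,u) \in X\times\U$ there is exactly one $y \in W$ with $y(0)=y_0$ that solves~\eqref{eq:rd} in the sense of distributions. It is called the weak solution. Moreover, for each $w \in W$, the function $\norm{w}^2$ is locally absolutely continuous with derivative $2(\partial_tw,w)$, where the brackets denote the dual pairing.

Our last result contains Corollary~4.7 of~\cite{SKD} and makes the local result of~\cite{DKS} global.

\begin{cor} \label{cor:weak}
Under Condition~\ref{cond:weak}, the weak solutions of~\eqref{eq:rd} satisfy \textup{(a)}, \textup{(b)} and \textup{(c$'$)}. Consequently, $S$ has a unique global attractor, w.r.t.~which~\eqref{eq:rd} is of asymptotic gain and input-to-state stable.
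\end{cor}

\begin{proof}
In the first step, we test the equation with $y := \phi(\cdot,y_0,u)$ and obtain
\begin{align} \label{eq:energy}
\ddt\norm{y}^2+2\norm{\nabla y}^2 \le 2\kappa|\Omega|+2\norm{h}\norm{u}_\infty\norm{y}.
\end{align}
The inequalities of Poincar\'e and Young turn this into
\begin{align*}
\ddt\norm{y}^2 \le -\lambda_1\norm{y}^2+2\kappa|\Omega|+\norm{h}^2\norm{u}_\infty^2/\lambda_1.
\end{align*}
So~\eqref{eq:dissip} holds with $a := \lambda_1$ and $C := \kappa|\Omega|$, which proves~(a).

In the second step, we proceed as in~\cite{DKS} and test the equation for the difference $w := \phi(\cdot,y_0,u)-S(\cdot)z_0$ with $w$. Because $g' \le \lambda$,
\begin{align*}
\ddt\norm{w}^2 \le 2\lambda\norm{w}^2+2\norm{h}\norm{u}_\infty\norm{w} \le (2\lambda+1)\norm{w}^2+\norm{h}^2\norm{u}_\infty^2.
\end{align*}
Hence $\norm{w(t)}^2 \le \e^{(2\lambda+1)t}(\norm{y_0-z_0}^2+t\norm{h}^2\norm{u}_\infty^2)$, which proves~(c$'$). As trajectories are continuous, it also shows that $(t,z) \mapsto S(t)z$ is jointly continuous.

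In the third step, let $u=0$ and $\norm{y_0} \le R$. By~\eqref{eq:energy}, $\int_0^1\norm{\nabla y}^2 \d t \le N := R^2/2+\kappa|\Omega|$. So for some $s \in [0,1]$, the point $y(s)$ lies in the closure $K$ of $\{z \in H^1_0(\Omega): \norm{\nabla z}^2 \le N\}$ in $X$, which is compact by Rellich's theorem. Thus $S(1)y_0 = S(1-s)y(s)$ belongs to the compact set $\{S(t)z: t \in [0,1],\ z \in K\}$. This proves~(b), and Corollary~\ref{cor:criterion} and Proposition~\ref{prop:ISS} apply.
\end{proof}

\end{document}
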